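\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{\bf No polynomial number of maximal curves\\ covers all maximal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\cC{\mathcal C}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\cR{\mathcal R}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\def\K{\mathbb K}
\def\D{\mathbb D}
\def\fp{{\mathbb F}_p}
\def\fq{{\mathbb F}_q}
\def\fqq{{\mathbb F}_{q^2}}
\def\ga{\mathfrak a}
\def\gb{\mathfrak b}
\def\gd{\mathfrak d}
\def\gm{\mathfrak m}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\begin{document}
\maketitle

\begin{abstract}
For $q=p^s$, at least $q^{s/(18p)-10}$ maximal curves over $\fqq$ are needed
to cover all $\fqq$-maximal curves. In each characteristic this number
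therefore grows faster than any power of $q$.
\end{abstract}

\section{Introduction}

Let $q=p^s$ with $p$ prime. Curves are projective, non-singular and
geometrically irreducible. A curve of genus $g$ over $\fqq$ is
\emph{maximal} if it has $q^2+1+2gq$ rational points. A \emph{covering} is a
non-constant morphism over $\fqq$, which need not be Galois or separable.
Serre observed that a curve covered by a maximal curve is maximal, see
\cite[Proposition 6]{La}. Let $\nu(q)$ be the least size of a set of maximal
curves such that every maximal curve over $\fqq$ is covered by a member of
the set.

Giulietti and Korchm\'aros \cite{GK} found, for every cube $q>8$, a maximal
curve which is not covered by the Hermitian curve $\cH_q$. Thus $\nu(q)\geq2$
for these $q$. Later constructions include:
\begin{itemize}
\item[(A)] for $q=n^t$ with $t\geq5$ odd, the curves of Garcia, G\"uneri and
Stichtenoth \cite{GGS} and of Beelen and Montanucci \cite{BM};
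\item[(B)] for $q=n^t$ with $t\geq4$ even, the curves of Ma and Wang
\cite{MW1};
\item[(C)] Skabelund's cyclic covers of the Suzuki and Ree curves \cite{Sk};
\item[(D)] for $q=11$, a curve of genus $17$ not covered by $\cH_{11}$, due
to Beelen, Montanucci and Niemann \cite{BMN}.
\end{itemize}
For $n>2$ the curves (A) and (B) are not covered by $\cH_q$, see \cite{MW1};
Galois coverings of (A) had been excluded in \cite{DM,BM}. These families
supply a bounded number of curves for each divisor of $s$. In the opposite
direction, Ma and Wang \cite{MW2} proved that, for $q\geq125$, the curve
$\cH_q$ covers every maximal curve of genus greater than $q^{5/3}/2$. They ask
which other curves are needed as sources of coverings.

We show that no short list of sources exists. Our main result,
Theorem~\ref{main}, is that
\begin{equation}\label{bound}
\nu(q)\geq q^{\frac{s}{18p}-10}\qquad\text{for every } q=p^s .
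\end{equation}
So, for every prime $p$ and every constant $C$, we have $\nu(q)>q^C$ for all
sufficiently large powers $q$ of $p$. The same bound holds for the number of
maximal curves with no separable covering of degree greater than one by a
maximal curve. The bound is trivial for $s\leq180p$, and we do not prove a
matching upper bound.

To prove (\ref{bound}) we construct a large family of maximal curves. None of
them is covered by $\cH_q$, and each maximal curve covers only a few of them.
The theorem of Ma and Wang just quoted is used once, in the last step.

Our curves are fibre products of two curves $y^p-y=xR(x)$ with $R$ additive.
Such curves, and their description by quadratic forms, are due to van der Geer
and van der Vlugt \cite{GV1,GV2}. Ito, Takeuchi and Tsushima \cite{ITT} obtain
maximal curves with one such equation from factorizations of additive
polynomials. We produce suitable pairs of equations by adapting Drinfeld's
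version of the Honda--Tate theorem \cite{Dr}. The self-duality we need is
obtained by a class group argument, as for principal polarizations of abelian
varieties, compare \cite{Ho}.

\section{Construction}\label{const}

We write $\K$ for the algebraic closure of $\fqq$ and $\Tr$ for the trace from
$\fqq$ to $\fp$. We put $\wp(z)=z^p-z$, and $\psi$ denotes a non-trivial
additive character of $\fp$. Fix a positive \emph{even} integer $r$ with
$6pr\leq s$, and put
\[
J=p^{(p-1)r},\qquad m=q/J .
\]
The numerical estimates below all follow from
\begin{equation}\label{size}
J\geq4,\qquad q\geq(p^rJ)^6\geq(4J)^6 .
\end{equation}

A pair $(R_0,R_1)$ of additive polynomials over $\fqq$ is called
\emph{admissible} if $\deg R_0=q/p^{pr}$, $\deg R_1=m$, and
\begin{equation}\label{pair}
\Tr(xR_0(x))=\sum_{\mu\in\fp}A_\mu(x),\qquad
\Tr(xR_1(x))=\sum_{\mu\in\fp}\mu A_\mu(x)
\end{equation}
for all $x\in\fqq$. Here $A_\mu=\sum_{i=1}^r u_{\mu,i}v_{\mu,i}$, and the
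$u_{\mu,i},v_{\mu,i}$ are $2pr$ linearly independent $\fp$-linear forms on
$\fqq$. To such a pair we attach the curve $\cX$ with affine equations
\begin{equation}\label{curve}
y_0^p-y_0=xR_0(x),\qquad y_1^p-y_1=xR_1(x).
\end{equation}
For $\lambda\in\fp$, let $\cX_\lambda$ be its quotient with function field
$\fqq(x,y_1-\lambda y_0)$, and put
\[
Q_\lambda(x)=\Tr\bigl(x(R_1-\lambda R_0)(x)\bigr)
=\sum_{\mu\neq\lambda}(\mu-\lambda)A_\mu(x).
\]
The summand $A_\lambda$ is missing from $Q_\lambda$. This is what will
obstruct coverings.

\begin{theorem}\label{maximal}
The curve $\cX$ is maximal, of genus
$g=\frac12(p-1)\bigl(pm+q/p^{pr}\bigr)$.
\end{theorem}
\begin{proof}
Every non-zero $\fp$-linear combination of $xR_0(x)$ and $xR_1(x)$ has degree
prime to $p$. Hence $\cX$ is an elementary abelian covering of degree $p^2$ of
the $x$-line, totally ramified at infinity and unramified elsewhere. Its genus
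is the sum of the genera of the $p+1$ intermediate curves, see \cite{GS}. Each
$\cX_\lambda$ has genus $(p-1)m/2$, and the remaining one has genus
$(p-1)q/(2p^{pr})$. This gives $g$.

The mean of $\psi(uv)$ over $(u,v)\in\fp^2$ is $1/p$. By (\ref{pair}), the
number of affine rational points is therefore
\[
\sum_{a,b\in\fp}\ \sum_{x\in\fqq}\psi\Bigl(\sum_\mu(a+b\mu)A_\mu(x)\Bigr)
=q^2+(p-1)\frac{q^2}{p^{pr}}+p(p-1)\frac{q^2}{J}=q^2+2gq .
\]
There is one further rational point, at infinity.
\end{proof}

\section{Existence of admissible pairs}\label{exist}

This section is devoted to the following count.

\begin{theorem}\label{many}
There are at least $p^{(r+1)(s-2pr)/2-4}$ admissible pairs.
\end{theorem}

Let $\cR=\fq[F,F^{-1}]$ be the skew Laurent polynomial ring with $Fa=a^pF$. It
is a left and right Euclidean domain, and its units are the $cF^i$ with
$c\in\fq^*$. It has the anti-involution $(aF^i)^*=F^{-i}a$. We write $\deg E$
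for the largest exponent of $F$ in $E\neq0$. The ring $\cR$ acts on $\K$ by
$F(x)=x^p$. An element with extreme exponents $i\leq i'$ acts surjectively,
with kernel of $\fp$-dimension $i'-i$.

Put $T=F^s$ and $\tau=T+T^{-1}$. The centre of $\cR$ is $\cO=\fp[T,T^{-1}]$.
Send $a\in\fq$ to the diagonal matrix of its conjugates, and $F$ to a cyclic
permutation matrix with one entry $1$ replaced by $T$. This gives an
isomorphism
\begin{equation}\label{matrix}
\fq\otimes_{\fp}\cR\cong M_s\bigl(\fq[T,T^{-1}]\bigr),
\end{equation}
under which $*$ becomes transposition combined with $T\mapsto T^{-1}$. So
$\cR$ is an Azumaya $\cO$-algebra, and $\D=\cR\otimes_\cO\fp(T)$ is a central
division algebra of degree $s$ over $\fp(T)$, split away from $T=0,\infty$.

Let $\varphi(X)=X^p-X$ and $e=\gcd(r,s)$. Fix a monic irreducible
$\eta\in\fp[X]$ of degree $e$ with $\eta(0)\neq0$. Let $\Xi$ be the set of
polynomials
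\[
\chi(X,Y)=\sum_{i=0}^r c_i(X)\,\varphi(X)^{2(r-i)}\,Y^i,\qquad c_i\in\fp[X],
\]
with the following two properties.
\begin{itemize}
\item[(i)] Every monomial $X^aY^b$ of $\chi$ has $ra+sb\leq rs$, and the terms
with $ra+sb=rs$ add up to $Y^r\eta(X^{s/e}/Y^{r/e})$.
\item[(ii)] The polynomial $\chi(X,2)$ has a simple root in $\K$.
\end{itemize}
By (i), $\chi$ is monic of degree $s$ in $X$, and $c_r=\eta(0)$.

\begin{lemma}\label{count}
$|\Xi|\geq p^{(r+1)(s-2pr)/2-4}$.
\end{lemma}
\begin{proof}
Put $d_i=(r-i)(s-2pr)/r$. Property (i) says that $\deg c_i\leq d_i$, with the
coefficient of $X^{d_i}$ prescribed when $d_i$ is an integer. This leaves
$p^{\lceil d_i\rceil}$ choices for $c_i$, and $\sum d_i=(r+1)(s-2pr)/2$. Take
an irreducible quadratic $\varpi\in\fp[X]$. Property (ii) holds if
$\chi(X,2)\equiv\varpi\pmod{\varpi^2}$. Given $c_1,\dots,c_r$, this prescribes
$c_0$ modulo $\varpi^2$. As $d_0\geq4$, a proportion $p^{-4}$ of the choices
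of $c_0$ qualifies.
\end{proof}

Fix $\chi\in\Xi$. The completions of $\fp(T)$ at $T=0$ and at $T=\infty$ both
equal $\fp((1/\tau))$. By (i), a root $\xi$ of $\chi(X,\tau)$ over this field
has valuation $-r/s$, and the residue of $\xi^{s/e}/\tau^{r/e}$ is a root of
$\eta$. So $\xi$ generates an extension with ramification index at least $s/e$
and residue degree at least $e$. Thus $\chi(X,\tau)$ is irreducible over both
completions. By (ii) it is separable.

Put $L_0=\fp(\tau,\xi)$ and $L=\fp(T,\xi)$. Then $L/L_0$ is a quadratic Galois
extension, whose involution $z\mapsto\bar z$ sends $T$ to $T^{-1}$. Let $S_0$
and $S$ be the integral closures of $\fp[\tau]$ in $L_0$ and in $L$.

\begin{lemma}\label{embed}
There are an embedding $S\subset\cR$ of $\cO$-algebras and an element
$c\in\fq^*$ such that $(cz)^*=c\bar z$ for all $z\in S$.
\end{lemma}
\begin{proof}
The extension $L/\fp(T)$ has degree $s$, and it has local degree $s$ at $0$
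and at $\infty$. Hence $L$ splits $\D$ everywhere locally, so it splits $\D$
and embeds in it, see \cite[Sections 28 and 32]{Re}. The right $\cR$-module
$S\cR\subset\D$ is finitely generated, hence principal. After conjugating by a
generator we may assume $S\subset\cR$.

The map $S\otimes_\cO\cR^{\rm op}\to\End_S(\cR)$ is a homomorphism between
Azumaya $S$-algebras of rank $s^2$, so it is an isomorphism. It follows that
every non-zero finitely generated right $\cR$-submodule of $\D$ which is
stable under left multiplication by $S$ equals $\ga\cR$ for a fractional ideal
$\ga$ of $S$.

By the Skolem--Noether theorem there is $h\in\D$, $h\neq0$, with
\[
z^*h=h\bar z\qquad(z\in L).
\]
The same relation holds for $h^*$. Replacing $h$ by whichever of $h+h^*$ and
$Th+T^{-1}h^*$ is non-zero, we may assume $h^*=h$. The module $h^{-1}\cR$ is
stable under $S$, so $h^{-1}\cR=\ga\cR$ for some $\ga$.

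We claim that $\ga$ is extended from a fractional ideal of $S_0$. This means
that $\bar\ga=\ga$ and that $\ga$ has even order at the primes ramified over
$S_0$. It can therefore be checked after the unramified base change from $\fp$
to $\fq$, which we denote by a prime. Let $M={\cO'}^s$ be the module of column
vectors in (\ref{matrix}). As $\D'$ is free of rank $s$ over $L'$, the space
$\fq(T)^s$ is free of rank one over $L'$. Identify it with $L'$, so that $M$
becomes a fractional ideal $\gm$ of $S'$. The non-degenerate Hermitian form
$H$ on $\fq(T)^s$ with matrix $h$ satisfies $H(zu,v)=H(u,\bar zv)$ for
$z\in L'$. Hence
\[
H(u,v)=\Tr_{L'/\fq(T)}(\beta\bar uv)
\]
for a unit $\beta=\bar\beta$ of $L'$. The $H$-dual of $M$ is $h^{-1}M=\ga\gm$.
It is also $(\beta\bar\gm\gd)^{-1}$, where $\gd$ is the different of $S/\cO$.
Therefore
\[
\ga S'=(\beta\,\gm\bar\gm\,\gd)^{-1}.
\]
It remains to see that $\gd$ is extended from $S_0$. Transitivity of
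differents gives $(T-\bar T)\gd=\gd_{S/S_0}\gd_{S_0/\fp[\tau]}$. Locally on
$S_0$ we have $S=S_0[z]$ and $\gd_{S/S_0}=(z-\bar z)$ for some $z$, and
$(z-\bar z)/(T-\bar T)\in L_0$. The claim follows.

By (ii), some prime of $S_0$ above $\tau=2$ is unramified over $\fp[\tau]$.
Since $(T-1)^2=T(\tau-2)$, that prime ramifies in $L$. Thus $L$ is not
contained in the Hilbert class field of $S_0$. By class field theory, the norm
from the class group of $S$ to that of $S_0$ is onto, see \cite{Ro}. So
$\ga=a\gb\bar\gb$ with $a\in L_0^*$ and $\gb$ a fractional ideal of $S$.

Write $\gb\cR=b\cR$ with $b\in\D$. Then
\[
(b^*h)^{-1}\cR=\{y\in\D:\gb^*hy\subset\cR\}
=\{y\in\D:\bar\gb y\subset\ga\cR\}=a\gb\cR=ab\cR .
\]
So $c=b^*hab$ is a unit of $\cR$. As $c^*=c$, it lies in $\fq^*$. The map
$z\mapsto b^{-1}zb$ embeds $S$ in $\cR$, and the adjoint of
$c\,b^{-1}zb=b^*hazb$ is $b^*ha\bar zb=c\,b^{-1}\bar zb$.
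\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
We attach an admissible pair to each $\chi\in\Xi$, and then recover $\chi$
from the pair. Regard $S$ as a subring of $\cR$ by Lemma~\ref{embed}. From
$\chi(\xi,\tau)=0$, property (i) and $\deg\tau=s$ we get $\deg\xi=r$. Since
$c\xi$ is self-adjoint, the smallest exponent in $\xi$ is $-r$. Dividing
$\chi(\xi,\tau)=0$ by $\varphi(\xi)^{2r}$ shows that $\tau/\varphi(\xi)^2$ is
integral, so
\begin{equation}\label{integral}
\tau/\varphi(\xi)^2\in S_0,\qquad\text{and hence}\qquad
e_\mu=\tau/(\xi-\mu)\in S_0\quad(\mu\in\fp).
\end{equation}

The kernel of $\tau$ on $\K$ is $V=\{x:x^{q^2}=-x\}=\omega\fqq$, where
$\omega$ is fixed independently of $\chi$. The form
$\langle x,y\rangle=\Tr(xy)$ is non-degenerate on $V$, and $*$ is the adjoint
for it. So
\[
B_\mu(x,y)=\langle x,ce_\mu y\rangle
\]
is a symmetric form on $V$. As $e_\mu$ is surjective on $\K$, the space
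$e_\mu V$ is the kernel of $\xi-\mu$, which has dimension $2r$. These
eigenspaces of $\xi$ are linearly independent. Thus $B_\mu$ has rank $2r$, and
the spaces of linear forms $B_\mu(\cdot,V)$, $\mu\in\fp$, are linearly
independent.

We check that $B_\mu$ is the polar form of a quadratic form
$A_\mu=\sum_{i=1}^ru_{\mu,i}v_{\mu,i}$, where the $u_{\mu,i},v_{\mu,i}$ are a
basis of $B_\mu(\cdot,V)$.

Let $p$ be odd. Then $T$ is an isometry of $B_\mu$ with $T^2=-1$ on $V$, so
$B_\mu(x,Tx)=0$. Modulo its radical, $B_\mu$ is therefore an orthogonal sum of
$r$ planes with bases of the form $x,Tx$. Each plane has square determinant.
Since $r$ is even, the sum is hyperbolic.

Let $p=2$. The element $z=(T+1)/(\xi-\mu)$ has square $T\tau/(\xi-\mu)^2$, so
$z\in S$ by (\ref{integral}). Then $ce_\mu=cz+(cz)^*$. Hence $B_\mu$ is
alternating, and a symplectic basis gives $A_\mu$.

By partial fractions,
\[
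E_0:=c\sum_\mu e_\mu=-c\,\tau/\varphi(\xi),\qquad
E_1:=c\sum_\mu\mu e_\mu=E_0\,\xi .
\]
These elements are self-adjoint, of degrees $s-pr$ and $s-(p-1)r$. The polar
forms of $\sum A_\mu$ and $\sum\mu A_\mu$ are $\langle x,E_0y\rangle$ and
$\langle x,E_1y\rangle$. Write $E_i=P_i+\epsilon_i+P_i^*$, where $P_i$
involves only positive powers of $F$ and $\epsilon_i\in\fq$. A quadratic form
on $V$ with polar form $\langle x,E_iy\rangle$ equals
\[
\langle x,P_ix\rangle+\Tr(b_ix^2)\qquad\text{for some } b_i\in\fqq .
\]
For odd $p$ this holds with $b_i=\epsilon_i/2$. For $p=2$ the polar form is
alternating, which forces $\epsilon_i=0$. The quadratic form then differs from
$\langle x,P_ix\rangle$ by an additive map, and this has the form
$\Tr(b_ix^2)$.

Put $R_i(X)=\omega P_i(\omega X)+b_i\omega^2X\in\fqq[X]$. Then $(R_0,R_1)$ is
admissible, with the forms $A_\mu(\omega x)$ in (\ref{pair}). The polynomial
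$R_i$ determines $P_i$ and $\epsilon_i$. So the pair determines
$\xi=E_0^{-1}E_1$, and hence the minimal polynomial $\chi(X,\tau)$ of $\xi$
over $\fp(\tau)$. Now Lemma~\ref{count} applies.
\end{proof}

\section{Coverings by the Hermitian curve}\label{herm}

Let $\cX$ be the curve of an admissible pair. We first record four facts which
are used in this section and in the next.

Suppose that a curve of genus $G$ covers $\cX_\lambda$ separably, and that $x$
has degree $\delta$ on it. The covering has degree $\delta/p$, and the Hurwitz
formula gives
\begin{equation}\label{hurwitz}
2G-2\geq\frac{\delta}{p}\bigl((p-1)m-2\bigr)\geq\frac{\delta(m-2)}2 .
\end{equation}

For $\lambda\in\fp$, let $W_\lambda$ be the space of all $\alpha\in\fqq$ such
that $\Tr(\alpha x)$ is a linear combination of the $u_{\mu,i},v_{\mu,i}$ with
$\mu\neq\lambda$. Then
\begin{equation}\label{meet}
|W_\lambda|=J^2,\qquad\bigcap_{\lambda\in\fp}W_\lambda=0 .
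\end{equation}
From $\psi(uv)=p^{-1}\sum_{a,b\in\fp}\psi(au+bv-ab)$ we obtain
\begin{equation}\label{fourier}
\psi(Q_\lambda(x))=\frac1J\sum_{\alpha\in W_\lambda}
\varepsilon_\alpha\,\psi(\Tr(\alpha x)),\qquad|\varepsilon_\alpha|=1 .
\end{equation}

For a non-constant function $f$ on a curve $\cC$, consider the $\fp$-space
$U(f)=\{\alpha\in\fqq:\alpha f\in\wp(\K(\cC))\}$. By Artin--Schreier theory,
$\K(\cC)$ contains an extension of $\K(f)$ of degree $|U(f)|$. Hence
\begin{equation}\label{U}
|U(f)|\leq\deg f .
\end{equation}

Finally, let $\cC$ be a curve of genus $\gamma$ over a finite field $k$ of
characteristic $p$, and let $f\in k(\cC)$ with $f\notin\wp(\K(\cC))$. The Weil
bound, see \cite{Bo}, states that
\begin{equation}\label{weil}
\Bigl|\sum_{P\in\cC(k),\ f(P)\neq\infty}\psi\bigl(\Tr_{k/\fp}f(P)\bigr)\Bigr|
\leq(2\gamma-2+2\deg f)\sqrt{|k|}.
\end{equation}

The next lemma is a standard property of non-singular plane curves. Writing
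functions on $\cH_q$ as quotients of forms of small degree is also the first
step of the non-covering proofs in \cite{MW1}.

\begin{lemma}\label{plane}
Put $N=q+1$. A function $x\in\fqq(\cH_q)$ of degree $\delta$, with
$0<\delta<(N^2-1)/4$, is a quotient $A/B$ of coprime forms over $\fqq$ of some
degree $a\leq N/2$ satisfying $a(N-a)\leq\delta$.
\end{lemma}
\begin{proof}
Suppose that $x$ is not a quotient of forms of degree at most $N/2$. Let
$\Delta$ be its pole divisor, let $\ell$ be a line section, and put
$b=\lfloor(N-3)/2\rfloor$. The map $(A,B)\mapsto A-xB$ is injective on pairs
of forms of degree $b$, so $h^0(b\ell+\Delta)\geq(b+1)(b+2)$. Forms of a given
degree cut out a complete linear series, so our assumption also gives
$h^0((N-3-b)\ell-\Delta)=0$. By the Riemann--Roch theorem,
\[
\delta\geq(b+1)(b+2)-bN+\tfrac12N(N-3)\geq\tfrac14(N^2-1),
\]
a contradiction. So $x=A/B$ with $A,B$ coprime of degree $a\leq N/2$. By
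B\'ezout's theorem, the common part of the divisors of $A$ and $B$ on $\cH_q$
has degree at most $a^2$. Hence $\delta\geq aN-a^2$.
\end{proof}

\begin{proposition}\label{nothermitian}
The Hermitian curve does not cover $\cX$.
\end{proposition}
\begin{proof}
Suppose that it does. Since $\cH_q$ is defined over $\fp$, we may remove a
power of Frobenius and assume that the covering is separable. By
(\ref{hurwitz}) and (\ref{size}), the degree of $x$ on $\cH_q$ is at most
$\frac52qJ<3J(q+1-3J)$. Lemma~\ref{plane} gives $x=A/B$ with forms of degree
$a<3J$.

We restrict $A/B$ to a suitable line. Some rational point of $\cH_q$ is not a
zero of $B$, and the unitary group is transitive on rational points. So we may
choose affine coordinates $w,v$ in which $\cH_q$ has equation $v^q+v=w^{q+1}$
and $B(w,v)$ is monic of degree $a$ in $v$. A tilde will denote raising
coefficients to the power $q$. Fix $\theta\neq0$ with $\theta^q=-\theta$. For
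$w_0\in\fqq$, choose $v_0\in\fqq$ with $v_0^q+v_0=w_0^{q+1}$, and put
\[
f(t)=\frac{A(w_0,v_0+\theta t)}{B(w_0,v_0+\theta t)} .
\]
This function is regular at infinity.

The displayed denominator is coprime to its conjugate unless $w_0$ is a root
of
\[
\operatorname{Res}_v\bigl(B(w,v),\tilde B(w^q,w^{q+1}-v)\bigr)
=\pm\prod_{i,l=1}^a\bigl(w^{q+1}-\beta_i-\beta_l^q\bigr),
\]
where the $\beta_i$ are the roots of $B(w,\cdot)$ in an algebraic closure of
$\fqq(w)$. For any extension of the degree in $w$ to that field, each
$\beta_i$ has degree at most $1$. So the resultant is a polynomial of degree
exactly $a^2(q+1)$. If $f$ is constant, then $w-w_0$ divides the non-zero
polynomial $A-\kappa B$, where $\kappa$ is the coefficient of $v^a$ in $A$.
This happens for at most $a$ values of $w_0$. As $a^2(q+1)+a<q^2$, we can
choose $w_0$ outside both exceptional sets.

Then $f$ is non-constant, and $f$ and $\tilde f$ have no common pole. The
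denominator has no zero in $\fq$, as it would share such a zero with its
conjugate. For $t\in\fq$, the point $(w_0,v_0+\theta t)$ is thus a rational
point of $\cH_q$ at which $x$ takes the value $f(t)$. By (\ref{curve}),
\[
Q_\lambda(f(t))=0\qquad(t\in\fq,\ \lambda\in\fp).
\]

Put $U=U(f)$ and $f_\alpha=\alpha f+\alpha^q\tilde f\in\fq(t)$. For $t\in\fq$
we have $\Tr(\alpha f(t))=\Tr_{\fq/\fp}f_\alpha(t)$. The map $\wp$ acts
separately on the principal parts in a partial fraction expansion. Hence
$f_\alpha\in\wp(\K(t))$ implies $\alpha\in U$. Summing (\ref{fourier}) over
the values $f(t)$, $t\in\fq$, and using (\ref{weil}), we get
\[
q\leq\frac1J\Bigl(|U\cap W_\lambda|\,q+J^2\cdot4a\sqrt q\Bigr).
\]
By (\ref{size}) this gives $|U\cap W_\lambda|>J/2$, so
$\dim(U\cap W_\lambda)\geq(p-1)r$ for each $\lambda$. By (\ref{meet}), $U$
embeds in $\bigoplus_\lambda U/(U\cap W_\lambda)$. Therefore
\[
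\dim U\leq p\bigl(\dim U-(p-1)r\bigr),
\]
that is, $\dim U\geq pr$. Thus $|U|\geq p^rJ\geq4J$. But (\ref{U}) gives
$|U|\leq a<3J$.
\end{proof}

\section{Coverings by other maximal curves}\label{other}

On a maximal curve whose genus is not too large, all coverings onto the curves
of Section~\ref{const} induce the same map to the line.

\begin{proposition}\label{rigid}
Let $\cX,\cX'$ be the curves of two admissible pairs. Let $\cY$ be a maximal
curve of genus at most $q^{5/3}/2$, with separable coverings onto $\cX$ and
$\cX'$. Let $x,x'\in\fqq(\cY)$ be the pull-backs of their $x$-coordinates.
Then $\fqq(x)=\fqq(x')$, and $x$ has degree at most $m/7$ on $\cY$.
\end{proposition}
\begin{proof}
By (\ref{size}), $q^{5/3}=m^2J^2/q^{1/3}\leq m^2/16$. So (\ref{hurwitz}) shows
that $x$ and $x'$ have degree at most $m^2/(8(m-2))\leq m/7$ on $\cY$. Let
$\cC$ be the curve with function field $\fqq(x,x')$. Let $\gamma$ be its
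genus, and let $\delta,\delta'\leq m/7$ be the degrees of $x,x'$ on $\cC$.
Riemann's inequality \cite[Corollary 3.11.4]{St} gives
\begin{equation}\label{riemann}
\gamma\leq(\delta-1)(\delta'-1).
\end{equation}
By symmetry it suffices to prove that $\delta=1$.

Fix $\lambda\in\fp$, and let $\cZ$ be the curve with function field
$\fqq(x,x',y_1-\lambda y_0)$. It covers $\cX_\lambda$ separably. As
$2\gamma\leq2\delta m/7<\delta(m-2)/2$, inequality (\ref{hurwitz}) shows that
$\cZ\neq\cC$. Hence $\cZ\to\cC$ has degree $p$, and $\cZ\to\cX_\lambda$ has
degree $\delta$. Both $\cZ$ and $\cC$ are covered by $\cY$, so both are
maximal. The Hurwitz formula for $\cZ\to\cX_\lambda$ yields
\[
|\cZ(\fqq)|-|\cC(\fqq)|=2q\bigl(g(\cZ)-\gamma\bigr)
\geq q\bigl((p-1)\delta m-2\delta-2\gamma\bigr).
\]
Put $\Sigma_\psi=\sum_P\psi(Q_\lambda(x(P)))$, where $P$ runs over the
rational points of $\cC$ which are not poles of $x$. Counting points in the
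fibres of $\cZ\to\cC$ shows that the left-hand side above is at most
$(p-1)\delta+\sum_{\psi\neq1}\Sigma_\psi$. So for some $\psi\neq1$,
\begin{equation}\label{large}
|\Sigma_\psi|\geq q(\delta m-3\delta-2\gamma).
\end{equation}

First use the trivial bound $|\Sigma_\psi|\leq q^2+1+2q\gamma$. It gives
$\delta m-3\delta-4\gamma\leq q$. By (\ref{riemann}),
$\gamma\leq\delta(m/7-1)$. Hence $3\delta m/7\leq q$, and $\delta<3J$. In the
same way $\delta'<3J$. Applying (\ref{riemann}) again,
\[
2\gamma+3\delta\leq6J\delta,\qquad|\cC(\fqq)|\leq q(q+18J^2).
\]

Now let $U=U(x)$, computed on $\cC$. From (\ref{large}), (\ref{fourier}) and
(\ref{weil}),
\[
q\delta(m-6J)\leq|\Sigma_\psi|\leq
\frac1J\Bigl(|U\cap W_\lambda|\,q(q+18J^2)+J^2\cdot6J\delta q\Bigr).
\]
Therefore
\[
|U\cap W_\lambda|\geq\delta\,\frac{q-12J^3}{q+18J^2}>\frac\delta2 .
\]
Since $|U|\leq\delta$ by (\ref{U}), the subgroup $U\cap W_\lambda$ is the
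whole of $U$. This holds for every $\lambda$, so $U=0$ by (\ref{meet}). The
last inequality now reads $1>\delta/2$, whence $\delta=1$.
\end{proof}

Curves of larger genus are dealt with by the following result.

\begin{theorem}[Ma and Wang {\cite[Theorem A(ii)]{MW2}}]\label{MW}
Let $q\geq125$. Every maximal curve over $\fqq$ of genus greater than
$\frac12(q^{5/3}-2q+q^{2/3})$ is Galois covered by $\cH_q$.
\end{theorem}

\begin{proposition}\label{few}
A maximal curve covers the curves of at most $2sq^8$ admissible pairs.
\end{proposition}
\begin{proof}
Let $\cY$ be a maximal curve which covers at least one of these curves. By
Proposition~\ref{nothermitian}, $\cY$ is not covered by $\cH_q$. By
Theorem~\ref{MW}, its genus is at most $q^{5/3}/2$.

Consider the pairs whose curves are separably covered by $\cY$, and choose one
separable covering for each. By Proposition~\ref{rigid}, all the resulting
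functions $x$ generate the same rational subfield $\Omega$ of $\fqq(\cY)$, of
index less than $q$. The field $\Omega$ has fewer than $q^6$ generators. By
Artin--Schreier theory, the group
\[
\bigl(\Omega\cap\wp(\fqq(\cY))\bigr)/\wp(\Omega)
\]
has order less than $q$. It contains the classes of $xR_0(x)$ and $xR_1(x)$.
The generator $x$ and these two classes determine $(R_0,R_1)$. Indeed, if
$R\neq0$ is additive, then $xR(x)\notin\wp(\Omega)$: either its degree is
prime to $p$, or $p=2$ and it is a monomial $bx^2$. So there are at most $q^8$
such pairs.

An arbitrary covering from $\cY$ is a power of Frobenius followed by a
separable covering from one of the $2s$ conjugates of $\cY$ over $\fp$. These
conjugates are maximal, and the assertion follows.
\end{proof}

\begin{theorem}\label{main}
For every prime power $q=p^s$,
\[
\nu(q)\geq q^{\frac{s}{18p}-10}.
\]
If $s\geq12p$, there are at least this many pairwise non-isomorphic maximal
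curves over $\fqq$ which are not covered by $\cH_q$ and have no separable
covering of degree greater than one by a maximal curve.
\end{theorem}
\begin{proof}
The inequality is trivial for $s<12p$. Otherwise, let $r$ be the largest even
integer with $6pr\leq s$. Then $r\geq2$ and
\[
\frac{(r+1)(s-2pr)}2\geq\Bigl(\frac{s}{6p}-1\Bigr)\frac s3 .
\]
Also $2sp^4\leq q$. By Theorems~\ref{maximal} and~\ref{many} and
Proposition~\ref{few}, the curves of admissible pairs are maximal, and any set
of maximal curves covering all of them contains at least
\[
\frac{p^{(r+1)(s-2pr)/2}}{2sp^4q^8}\geq q^{\frac{s}{18p}-10}
\]
isomorphism classes. This proves the first assertion.

For each admissible pair, choose a maximal curve of largest genus among those
which cover its curve separably. By the Hurwitz formula, the chosen curve has
no separable covering of degree greater than one by a maximal curve. By
Proposition~\ref{nothermitian} it is not covered by $\cH_q$. The count above
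applies to the set of chosen curves.
\end{proof}

\end{document}
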